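\documentclass{article}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\bx{\mathbf x}
\newcommand\bX{\mathbf X}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\title{Principal-agent problems with adverse selection:\\ A hitting-time proof of the credible set theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

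\begin{document}
\maketitle

\begin{abstract}
We revisit the single-contract adverse selection model of Alonso Alvarez, Ekren and Huang. Their main theorem identifies the credible set of promised utilities with a strip and describes the admissible controls. We prove it in about a page from It\^o calculus, Girsanov's theorem and the intermediate value theorem. The strip closes at maturity, so every control reaches its boundary, and can be switched there to a control that follows the boundary. No theory of backward SDEs is used and no comparison principle is assumed. In the risk-neutral case, the same switch shows that the principal's value is uniformly continuous. This shortens the proof of its Dirichlet characterization and removes the comparison hypothesis from that result too.
\end{abstract}

\section{Introduction}

In continuous-time contracting, a principal pays an agent according to the path of an output $X$ whose drift the agent controls in private. The subject goes back to Holmstr\"om and Milgrom \cite{HM}. Its standard tool, due to Sannikov \cite{San} and developed by Cvitani\'c, Possama\"i and Touzi \cite{CPT}, is to write the payment as the terminal value of the agent's continuation utility, which the principal then controls.

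If the agent has one of two hidden types, there are two continuation utilities $Y^0,Y^1$, and both must lead to the same payment. This is a stochastic target problem \cite{ST,BEI}, of the kind used for Stackelberg games in \cite{HHHP}. The initial values from which the target can be met form the \emph{credible set}, a notion introduced by Cvitani\'c, Wan and Yang \cite{CWY} and studied in a model with defaults in \cite{HPZ}.

Alonso Alvarez, Ekren and Huang \cite[Theorem 1]{AEH} show that the credible set of their diffusion model is a strip: a weighted gap between $Y^0$ and $Y^1$ must lie between the solutions of two PDEs, and both edges are absorbing. Their proof reaches the interior of the strip indirectly. It solves a backward SDE (BSDE) for every type and every contract, deduces from the $L^2$ stability estimates that the credible set is connected, and then attains the two edges. The other assertions rest on a strict comparison principle, which is assumed, and on restarting the problem at intermediate times.

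Our proof of this result (Theorem~\ref{thm:domain} below) consists of two observations.
\begin{enumerate}
\item For a control that meets the target, the distance from the gap to either edge is the conditional expectation of a nonnegative integral. Hence the gap stays in the strip and is absorbed at the edges.
\item The edges meet at maturity, so \emph{every} control started in the strip hits one of them. Following that edge afterwards meets the target.
\end{enumerate}
Existence, stability and connectedness thus leave the argument, and each credible pair comes with an explicit contract. The integrability hypothesis of \cite{AEH} has to be read in the way its proof uses it. We show that in this form it is necessary for the conclusion, so no case is lost (Remark~\ref{rem:hyp}). The reformulation of the principal's problem \cite[Theorem 2]{AEH} then follows in a few lines.

The two observations also simplify the Dirichlet characterization of the principal's value \cite[Theorem 5]{AEH}. There, in the manner of \cite{BEI}, penalization yields viscosity inequalities for the boundary traces of the semicontinuous envelopes of the value, and comparison for the boundary equations is assumed. Bayraktar, Ding and Ekren \cite[Theorem 2.1]{BDE} treat boundary continuity in a general framework, also under such a comparison hypothesis. Here the switch carries any control to any nearby initial state at small cost. This gives continuity up to the boundary before any viscosity argument is made.

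Several ingredients are borrowed. The first observation is the linearization that proves the classical comparison theorem for BSDEs \cite{EPQ}. Absorbing boundaries are familiar in constrained control, see for instance \cite{BGMP}. The hitting time, with the remark that it is at most $T$, already occurs in \cite{AEH}, where it serves to analyze given controls. Our contribution is to use it to construct controls and to transport them. For uniqueness we combine Krylov's normalized Bellman operator \cite{Kry}, the usual perturbation by a strict supersolution \cite{IL}, and barriers modelled on those of \cite{AEH}.

\paragraph{Outline.}
Sections~\ref{s:setup} and~\ref{s:problem} recall the model. Section~\ref{s:credible} states the credible set theorem, Section~\ref{s:sc} derives the state-constrained problem, and Section~\ref{s:dir} treats the Dirichlet problem. The whole proof of the main theorem is in Appendix~\ref{a:main}, which is independent of Sections~\ref{s:sc} and~\ref{s:dir}.

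\section{Probabilistic setup}\label{s:setup}

Fix $T>0$ and $X_0\in\RR^d$. The volatility $\sigma:[0,T]\times\RR^d\to\RR^{d\times d}$ is continuous, uniformly Lipschitz in $x$, and bounded together with its inverse. Let $X$ be the canonical process on $C([0,T];\RR^d)$ and $\bar P$ the law under which $dX_t=\sigma(t,X_t)dB_t$ for a Brownian motion $B$. The processes $X$ and $B$ generate the same augmented filtration $(\cF_t)$. All processes are progressively measurable, and we often omit the argument $(t,X_t)$. We write $\cV$ for the space of $\RR^d$-valued processes with $\EE^{\bar P}\int_0^T|Z_t|^2dt<\infty$.

\paragraph{Changes of drift.}
For a bounded process $b$, let $Q^b\sim\bar P$ be the Girsanov measure under which $X$ has drift $b$. The $L^2(Q^b)$ norm of $dQ^{b'}/dQ^b$ is bounded in terms of $T$ and the bounds on $b,b',\sigma^{-1}$. By the Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities,
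\begin{equation}\label{eq:mart}
\int_0^\cdot Z_t^\top(dX_t-b_t\,dt)\quad\text{is a $Q^b$-martingale for every }Z\in\cV.
\end{equation}

\section{The contracting problem}\label{s:problem}

\subsection{Agent's problem}
The agent has a type $\theta\in\{0,1\}$ and chooses a process $\alpha$ with values in a compact subset $A$ of a Euclidean space. The drift $\lambda(t,x,\theta,\alpha)\in\RR^d$ and the cost $c(t,x,\theta,\alpha)\in\RR$ are bounded, Borel, and continuous in $\alpha$. The discount rate $\kappa(t,x)$ is bounded and continuous, $K_t:=\exp(-\int_0^t\kappa\,ds)$, and $\beta_0,\beta_1>0$. Given a contract $\xi\in\cC_a:=L^2(\cF_T,\bar P)$, type $\theta$ maximizes
\[
J_a(\alpha;\xi,\theta):=\EE^{P^{\alpha,\theta}}\Bigl[K_T\beta_\theta\xi-\int_0^TK_t\,c(\theta,\alpha_t)\,dt\Bigr],
\qquad P^{\alpha,\theta}:=Q^{\sigma\lambda(\theta,\alpha)}.
\]

\subsection{Principal's problems}
The principal gives probability $p_0\in(0,1)$ to type $0$. She has a concave nondecreasing utility $U_p$ and a Lipschitz liquidation function $\Gamma$. Over contracts $\xi$ and optimal responses $\alpha^0,\alpha^1$, she maximizes the expectation of $U_p(\Gamma(X_T)-\xi)$ under
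\begin{equation}\label{eq:mix}
p_0P^{\alpha^0,0}+(1-p_0)P^{\alpha^1,1}.
\end{equation}
Let $y_\theta:=\sup_\alpha J_a(\alpha;\xi,\theta)$, and fix reservation utilities $R_0,R_1,R$. Her value is called $V_{p,c}$ under the constraints $y_\theta\ge R_\theta$, and $V_{p,uc}$ under the constraint $p_0y_0+(1-p_0)y_1\ge R$.

\section{First reduction: the credible set}\label{s:credible}

\subsection{The gap process}
Set
\[
H^\theta(t,x,z):=\max_{\alpha\in A}\{z^\top\sigma(t,x)\lambda(t,x,\theta,\alpha)-c(t,x,\theta,\alpha)\},
\]
and let $A^*_\theta(t,x,z)$ be the set of maximizers. The function $H^\theta$ is bounded at $z=0$ and $L$-Lipschitz in $z$, with $L:=\sup|\sigma\lambda|$. For $y_\theta\in\RR$ and $Z^\theta\in\cV$, the linear equation
\begin{equation}\label{eq:Y}
dY^\theta_t=\bigl(\kappa Y^\theta_t-H^\theta(Z^\theta_t)\bigr)dt+(Z^\theta_t)^\top dX_t,\qquad Y^\theta_0=y_\theta,
\end{equation}
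therefore defines a continuous process with $Y^\theta_T\in L^2(\bar P)$. If $Y^\theta_T=\beta_\theta\xi$, we say that $(Y^\theta,Z^\theta)$ solves the BSDE of type $\theta$ for $\xi$. The \emph{gap} is $\Delta:=\beta_1Y^0-\beta_0Y^1$.

\begin{definition}
Let $\cV(y_0,y_1)$ be the set of $(Z^0,Z^1)\in\cV^2$ for which $\Delta_T=0$ a.s. The \emph{credible set} is $\cE(X_0):=\{(y_0,y_1):\cV(y_0,y_1)\ne\emptyset\}$.
\end{definition}

We describe a control by $(\zeta,U):=(\beta_1Z^0-\beta_0Z^1,Z^1)$, which is a linear bijection of $\cV^2$. Then
\begin{equation}\label{eq:gap}
d\Delta_t=\bigl(\kappa\Delta_t-F(\zeta_t,U_t)\bigr)dt+\zeta_t^\top dX_t,
\end{equation}
where
\[
F(t,x,z,u):=\beta_1H^0\Bigl(t,x,\frac{\beta_0u+z}{\beta_1}\Bigr)-\beta_0H^1(t,x,u)
\]
is $L$-Lipschitz in $z$. Let $\ul\cV(t,x,z)$ and $\ol\cV(t,x,z)$ be the sets of minimizers and maximizers of $F(t,x,z,\cdot)$.

\subsection{Characterization of the credible set}
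The edges of the strip solve
\begin{equation}\label{eq:pde}
\begin{aligned}
-\partial_t\ul W-\tfrac12\mathrm{tr}(\sigma\sigma^\top\partial_{xx}\ul W)+\kappa\ul W&=\inf_uF(t,x,\partial_x\ul W,u),&\quad\ul W(T,\cdot)&=0,\\
-\partial_t\ol W-\tfrac12\mathrm{tr}(\sigma\sigma^\top\partial_{xx}\ol W)+\kappa\ol W&=\sup_uF(t,x,\partial_x\ol W,u),&\ol W(T,\cdot)&=0.
\end{aligned}
\end{equation}
We put $(\ul Y_t,\ul Z_t):=(\ul W,\partial_x\ul W)(t,X_t)$ and $(\ol Y_t,\ol Z_t):=(\ol W,\partial_x\ol W)(t,X_t)$.

\begin{ass}\label{ass:b}
\textup{(i)} The equations \eqref{eq:pde} have solutions in $C^{1,2}([0,T)\times\RR^d)\cap C([0,T]\times\RR^d)$.

\textup{(ii)} $\ul Z,\ol Z\in\cV$, and there are $\ul U,\ol U\in\cV$ with $\ul U_t\in\ul\cV(t,X_t,\ul Z_t)$ and $\ol U_t\in\ol\cV(t,X_t,\ol Z_t)$, $dt\times d\bar P$-a.e.
\end{ass}

The proof of the theorem needs one lemma.

\begin{lemma}[Absorption]\label{lem:abs}
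Let $dD=(\kappa D-f)dt+\eta^\top dX$ with $\eta\in\cV$ and $D_T=0$. Suppose that $|f-k|\le L|\eta|$ for a process $k\ge0$. Then there is a process $b$ with $|b|\le L$ such that, for all stopping times $\tau\le T$,
\begin{equation}\label{eq:rep}
K_\tau D_\tau=\EE^{Q^b}\Bigl[\int_\tau^TK_tk_t\,dt\Bigm|\cF_\tau\Bigr]\ge0.
\end{equation}
After the first zero of $D$, we have $D\equiv0$, and $\eta=0$ and $k=0$ a.e.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1]{AEH}}]\label{thm:domain}
Let Assumption~\ref{ass:b} hold.
\begin{enumerate}
\item[(a)] $\cE(X_0)$ is the closed strip $\{(y_0,y_1):\ul W(0,X_0)\le\beta_1y_0-\beta_0y_1\le\ol W(0,X_0)\}$.
\item[(b)] For $(y_0,y_1)\in\cE(X_0)$ and $(Z^0,Z^1)\in\cV^2$, these four properties are equivalent.
\begin{enumerate}
\item[(i)] Almost surely, $\ul Y\le\Delta\le\ol Y$ on $[0,T]$.
\item[(ii)] Almost surely, whenever $\Delta_s=\ul Y_s$ we have $\Delta=\ul Y$ on $[s,T]$ and
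\[
Z^1_r\in\ul\cV(r,X_r,\ul Z_r),\qquad Z^0_r=\frac{\beta_0Z^1_r+\ul Z_r}{\beta_1}\qquad\text{for a.e. }r\in[s,T],
\]
and the same holds for $\ol Y,\ol Z,\ol\cV$.
\item[(iii)] There is $\xi\in\cC_a$ such that, for both $\theta$, $(Y^\theta,Z^\theta)$ is the unique solution of the BSDE of type $\theta$ for $\xi$.
\item[(iv)] $(Z^0,Z^1)\in\cV(y_0,y_1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}[The hypotheses]\label{rem:hyp}
Assumption 1 of \cite{AEH} contains our (i). It also requires uniqueness for \eqref{eq:pde}, optimizers at every point, and strict comparison for BSDEs, which we do not need. Its integrability condition is worded conditionally: \emph{if} a selection $\ul U$ lies in $\cV$, so does $(\beta_0\ul U+\ul Z)/\beta_1$, and likewise for the upper edge. Step 2 of the proof in \cite{AEH} invokes it to obtain a selection for which both processes lie in $\cV$. That is our (ii).

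Given (i), condition (ii) is also \emph{necessary} for the conclusion of the theorem. Indeed, (a) provides an admissible control from a point of the lower edge, and (b)(ii) at $s=0$ shows that $\ul Z=\zeta\in\cV$ and that $Z^1$ is a square-integrable selection. The upper edge is treated alike. So Theorem~\ref{thm:domain} covers every case in which the conclusion of \cite[Theorem 1]{AEH} holds.
\end{remark}

\begin{example}[The conditional wording is not enough]
Take $d=T=\sigma=\beta_\theta=1$, $\kappa=0$, $A=[-1,1]$, $\lambda=(1-t)\alpha$ and $c=\theta\alpha$. Then
\[
F=|(1-t)(u+z)|-|(1-t)u-1|.
\]
For $t<1$ its extrema in $u$ are attained and equal $\pm|1+(1-t)z|$. These drivers are Lipschitz, so uniqueness and strict comparison hold in the usual growth classes. We have $\ol W=-\ul W=1-t$ and $\ol Z=\ul Z=0$, so the conditional requirement holds trivially.

However, $\ol\cV(t,x,0)=[1/(1-t),\infty)$. Step 1 in Appendix~\ref{a:main} does not use the integrability of $\ol U$. It shows that a control in $\cV(1,0)$ would satisfy $Z^1_t\ge1/(1-t)$, which is impossible in $\cV$. Thus the point $(1,0)$ of the strip is not credible.
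\end{example}

\section{Reduction to a control problem with state constraints}\label{s:sc}

Given $(Z^0,Z^1)\in\cV^2$ and selections $\alpha^\theta_t\in A^*_\theta(Z^\theta_t)$, write $\lambda^\theta_t:=\lambda(\theta,\alpha^\theta_t)$. Consider a law $P$, a $P$-Brownian motion $B^P$ and a $[0,1]$-valued process $p$ started at $p_0$ such that
\begin{equation}\label{eq:filter}
dX_t=\sigma\,(\bar\lambda_t\,dt+dB^P_t),\qquad dp_t=p_t(1-p_t)(\lambda^0_t-\lambda^1_t)^\top dB^P_t,
\end{equation}
where $\bar\lambda:=p\lambda^0+(1-p)\lambda^1$. Let $V_{sc}(0,X_0,y_0,y_1,p_0)$ be the supremum of $\EE^P[U_p(\Gamma(X_T)-Y^0_T/\beta_0)]$ over all such choices with $\ul Y\le\Delta\le\ol Y$ on $[0,T]$, where $\sup\emptyset=-\infty$.

\begin{theorem}[{\cite[Theorem 2]{AEH}}]\label{thm:sc}
Under Assumption~\ref{ass:b}, $V_{p,c}$ and $V_{p,uc}$ are the suprema of $V_{sc}(0,X_0,y_0,y_1,p_0)$ over $\{y_0\ge R_0,\ y_1\ge R_1\}$ and over $\{p_0y_0+(1-p_0)y_1\ge R\}$, respectively.
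\end{theorem}

\begin{proof}
Let $M^\theta$ be the density process of $P^{\alpha^\theta,\theta}$, set $M:=p_0M^0+(1-p_0)M^1$, and define $p:=p_0M^0/M$ by Bayes' rule. It\^o's formula gives
\[
dM=M\bar\lambda^\top dB,\qquad dp=p(1-p)(\lambda^0-\lambda^1)^\top(dB-\bar\lambda\,dt).
\]
So the mixture \eqref{eq:mix} solves \eqref{eq:filter}. It is the only solution: any solution has $P=Q^{\sigma\bar\lambda}$ by Girsanov's theorem, and its $p$ solves the last equation, whose coefficients are Lipschitz in $p\in[0,1]$.

We finish as in \cite{CPT}. In a Brownian filtration, a BSDE has a square-integrable solution if its terminal value is in $L^2$ and its driver is Lipschitz and bounded at the origin \cite{PP}. Hence the contracts are exactly the variables $\xi=Y^0_T/\beta_0=Y^1_T/\beta_1$ produced by initial values and controls with $\Delta_T=0$. By Theorem~\ref{thm:domain}, these are the ones that satisfy the state constraint. For such a contract, \eqref{eq:mart} and \eqref{eq:Y} yield
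\[
J_a(\alpha;\xi,\theta)=y_\theta-\EE^{P^{\alpha,\theta}}\int_0^TK_t\bigl[H^\theta(Z^\theta_t)-(Z^\theta_t)^\top\sigma\lambda(\theta,\alpha_t)+c(\theta,\alpha_t)\bigr]dt.
\]
The bracket is nonnegative and vanishes exactly on $A^*_\theta(Z^\theta_t)$, which has a measurable selection. So type $\theta$ has value $y_\theta$, and its optimal responses are these selections. The two sides therefore optimize the same quantity over the same set.
\end{proof}

\section{The Dirichlet problem in a particular case}\label{s:dir}

We now work under the structural hypothesis of \cite[Section 7]{AEH}.

\begin{ass}\label{ass:d}
We have $d=\sigma=\beta_0=\beta_1=1$, $U_p(x)=\Gamma(x)=x$, $\kappa$ is constant, and $\lambda=\alpha\in A=[a_{\min},a_{\max}]$. The cost $c=c(\theta,\alpha)$ is $C^2$ on $A$ with $\partial_{\alpha\alpha}c>0$, and $c(0,\cdot)-c(1,\cdot)$ is not constant.
\end{ass}

The maximizer $A^\theta$ in $H^\theta$ is the inverse of $\partial_\alpha c(\theta,\cdot)$, extended by constants. It is Lipschitz, and with $N_0:=\max|\partial_\alpha c|$ it equals $a_{\min}$ on $(-\infty,-N_0]$ and $a_{\max}$ on $[N_0,\infty)$. So $g:=H^0-H^1$ is constant on each of these half-lines, and $g'=A^0-A^1\not\equiv0$. Let $\ul a<\ol a$ be its extrema, attained on the closed sets $\ul\cV$ and $\ol\cV$. Assumption~\ref{ass:b} holds with $\ul Z=\ol Z=0$, constant $\ul U,\ol U$, and
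\[
\bigl(\ul W(t),\ol W(t)\bigr)=(\ul a,\ol a)\int_0^{T-t}e^{-\kappa s}ds.
\]
Let $\cS:=\{(t,y):0\le t\le T,\ \ul W(t)\le y\le\ol W(t)\}$. Let $\cD$ be the set of $\bx=(t,y,p)\in\cS\times(0,1)$ with $\ul W(t)<y<\ol W(t)$. For $z=(z^0,z^1)$ put $\zeta:=z^0-z^1$, $\bar\lambda:=pA^0(z^0)+(1-p)A^1(z^1)$, and
\begin{align*}
\mu&:=\kappa y-H^0(z^0)+H^1(z^1)+\bar\lambda\zeta,\\
\Sigma&:=\bigl(\zeta,\ p(1-p)(A^0(z^0)-A^1(z^1))\bigr)^\top,\\
\ell(t,z,p)&:=\bar\lambda+\tfrac12e^{\kappa(T-t)}\bigl[H^0(z^0)+H^1(z^1)-\bar\lambda(z^0+z^1)\bigr],\\
\cL^z\varphi&:=\partial_t\varphi+\mu\,\partial_y\varphi+\tfrac12\Sigma^\top(\nabla^2_{(y,p)}\varphi)\Sigma+\ell.
\end{align*}

For the problem started at $(t,y)\in\cS$ we reset the clock to $0$. Thus $\cV(t,y)$ now denotes the square-integrable pairs $Z$ on $[0,T-t]$ whose gap, started at $y$, ends at $0$. By Theorem~\ref{thm:domain} this set is nonempty, and its elements keep $(t+s,\Delta_s)$ in $\cS$. Let $P^{p,Z}$ be the mixture \eqref{eq:mix} for the prior $p$ and the actions $A^\theta(Z^\theta)$. By \eqref{eq:filter}, $(\Delta_s,p_s)$ has drift $(\mu,0)$ and volatility $\Sigma$ under this law. Define
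\[
J(t,p,Z):=\EE^{P^{p,Z}}\int_0^{T-t}\ell(t+s,Z_s,p_s)\,ds,\qquad w(t,y,p):=\sup_{Z\in\cV(t,y)}J(t,p,Z).
\]
The payment is the terminal value of $(Y^0+Y^1)/2$, so It\^o's formula gives
\[
V_{sc}(t,x,y_0,y_1,p)=x-\tfrac12e^{\kappa(T-t)}(y_0+y_1)+w(t,y_0-y_1,p).
\]

\subsection{Continuity of the value function}

Let $\ol\pi z:=(u,u)$, where $u$ is the point of $\ol\cV$ nearest to $z^1$ (the smaller one in case of a tie). Define $\ul\pi$ from $\ul\cV$ in the same way. Both maps are Borel with linear growth. Below, $C$ depends only on the data. The next estimates are a variant of \cite[Lemma 3]{AEH}.

\begin{lemma}\label{lem:coef}
\textup{(a)} On $\cS\times[0,1]$, the functions $\mu,\Sigma,\ell$ and their Lipschitz constants in $\bx$ are bounded by $C(1+|\zeta|)$.

\textup{(b)} For each $\varepsilon>0$ there is $C_\varepsilon$ such that all the functions $\psi(z)=A^\theta(z^\theta)$ and $\psi(z)=\ell(t,z,p)$ satisfy
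\[
|\psi(z)-\psi(\ol\pi z)|\le\varepsilon+C_\varepsilon\bigl(|\zeta|+\ol a-g(z^1)\bigr).
\]
The same holds for $\ul\pi$, with $g(z^1)-\ul a$ in place of $\ol a-g(z^1)$.
\end{lemma}

Let $Z\in\cV(t,y)$, extended by $0$ after $T-t$, and let $(t',y')\in\cS$. The \emph{transfer} $Z'$ of $Z$ to $(t',y')$ is defined as follows. Start the gap at $y'$ and use $Z$ until the first time $\tau$ at which it meets $\ol W(t'+\cdot)$ or $\ul W(t'+\cdot)$. Afterwards use $\ol\pi Z$ or $\ul\pi Z$, respectively. Step 2 in Appendix~\ref{a:main} shows that $Z'\in\cV(t',y')$.

\begin{proposition}\label{prop:tr}
There is a modulus of continuity $\omega$ such that
\[
|J(t,p,Z)-J(t',p',Z')|\le\omega(|\bx-\bx'|)
\]
for all $\bx=(t,y,p)$ and $\bx'=(t',y',p')$ in $\cS\times[0,1]$ and all $Z\in\cV(t,y)$. The function $w$ is bounded, and $|w(\bx)-w(\bx')|\le\omega(|\bx-\bx'|)$.
\end{proposition}

\subsection{Viscosity characterization}

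Regard $\cH:=-\sup_{z\in\RR^2}\cL^z$ as a function of $\bx$ and of the derivatives of a test function. As in \cite{AEH}, a subsolution satisfies $\cH_*\le0$ where a $C^{1,2}$ function touches it from above, and a supersolution satisfies $\cH^*\ge0$ where one touches it from below. The stars denote semicontinuous envelopes, and contact is local, relative to the domain. The same convention applies to the two boundary equations
\begin{equation}\label{eq:bd}
-\sup_{u\in\ul\cV}\cL^{(u,u)}\ul w=0,\qquad-\sup_{u\in\ol\cV}\cL^{(u,u)}\ol w=0\qquad\text{on }[0,T)\times(0,1),
\end{equation}
whose unknowns depend on $(t,p)$ only.

\begin{theorem}\label{thm:dir}
Let Assumption~\ref{ass:d} hold.
\begin{enumerate}
\item[(a)] The equations \eqref{eq:bd} satisfy comparison for bounded semicontinuous sub- and supersolutions ordered at $T$. Their unique bounded solutions with terminal value $0$ are $\ul w(t,p):=w(t,\ul W(t),p)$ and $\ol w(t,p):=w(t,\ol W(t),p)$.
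\item[(b)] $w$ is the only bounded continuous function on $\cS\times(0,1)$ that is a viscosity solution of $\cH=0$ in $\cD$, equals $\ul w$ and $\ol w$ on the two edges, and vanishes at $t=T$.
\end{enumerate}
\end{theorem}

Part (b) is \cite[Theorem 5]{AEH}, where comparison and unique solvability for \eqref{eq:bd} are hypotheses.

\appendix
\section{Appendix}

\subsection{Proof of the credible set theorem}\label{a:main}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Put $b:=(f-k)\eta/|\eta|^2$, with $b:=0$ where $\eta=0$. Then $|b|\le L$ and $f=k+\eta^\top b$. Hence
\begin{equation}\label{eq:m}
m_t:=K_tD_t+\int_0^tK_sk_s\,ds=D_0+\int_0^tK_s\eta_s^\top(dX_s-b_s\,ds)
\end{equation}
is a $Q^b$-martingale by \eqref{eq:mart}. Since $D_T=0$, optional sampling gives \eqref{eq:rep}.

Let $\tau$ be the first zero of $D$. By \eqref{eq:rep}, $k=0$ a.e.\ after $\tau$. Thus $m_T=m_\tau$, and the martingale $m$ is constant on $[\tau,T]$. The first expression in \eqref{eq:m} then gives $D\equiv0$ there, and the quadratic variation of the second gives $\eta=0$ a.e.
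\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
By It\^o's formula and \eqref{eq:pde}, the edges $\ul Y$ and $\ol Y$ solve the gap equation \eqref{eq:gap} with the controls $(\ul Z,\ul U)$ and $(\ol Z,\ol U)$. This holds on $[0,T)$ and, by continuity, at $T$, where both vanish.

\smallskip\noindent\emph{Step 1: A gap that ends at $0$ satisfies (i) and (ii).}
Apply Lemma~\ref{lem:abs} with
\[
D=\Delta-\ul Y,\qquad\eta=\zeta-\ul Z,\qquad k=F(\ul Z,U)-F(\ul Z,\ul U)\ge0.
\]
Its hypothesis holds because $f-k=F(\zeta,U)-F(\ul Z,U)$. We obtain $\Delta\ge\ul Y$. From the first contact on, we also obtain $\Delta=\ul Y$, $\zeta=\ul Z$ and $k=0$, and the last equality says that $U\in\ul\cV(\ul Z)$. For the upper edge take $D=\ol Y-\Delta$, $\eta=\ol Z-\zeta$ and $k=F(\ol Z,\ol U)-F(\ol Z,U)$. At time $0$, these bounds place $\cE(X_0)$ inside the strip.

\smallskip\noindent\emph{Step 2: Every point of the strip is credible.}
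Let $\ul Y_0\le\Delta_0\le\ol Y_0$ and take any control in $\cV^2$, for instance $0$. The continuous process
\[
(\Delta-\ul Y)(\ol Y-\Delta)
\]
is nonnegative at time $0$ and equals $-\Delta_T^2\le0$ at time $T$. So it has a first zero $\tau\le T$. After $\tau$, replace the control by $(\ul Z,\ul U)$ if $\Delta_\tau=\ul Y_\tau$, and by $(\ol Z,\ol U)$ otherwise. The new control is in $\cV^2$. On $[\tau,T]$, the difference $D$ between its gap and the chosen edge solves $dD=\kappa D\,dt$ with $D_\tau=0$. So the new gap follows that edge and ends at $0$. This proves (a).

\smallskip\noindent\emph{Step 3: The remaining implications.}
Evaluating (i) or (iii) at $T$ gives (iv). Under (ii), the gap meets an edge by Step 2 and then stays on it, which also gives (iv). Finally, under (iv), $(Y^\theta,Z^\theta)$ solves the BSDE of type $\theta$ for $\xi:=Y^0_T/\beta_0\in\cC_a$. The difference of two solutions satisfies Lemma~\ref{lem:abs} with $k=0$, so it vanishes. This is (iii).
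\end{proof}

\subsection{Proof of Lemma~\ref{lem:coef} and Proposition~\ref{prop:tr}}

\begin{proof}[Proof of Lemma~\ref{lem:coef}]
On each of the quadrants $\{z^0,z^1\ge N_0\}$ and $\{z^0,z^1\le-N_0\}$, both types play the same constant action $a$. There
\[
\mu=\kappa y+c(0,a)-c(1,a),\quad\Sigma=(\zeta,0)^\top,\quad\ell=a-\tfrac12e^{\kappa(T-t)}\bigl(c(0,a)+c(1,a)\bigr).
\]
Elsewhere $|z^0|,|z^1|\le N_0+|\zeta|$. In both cases (a) follows from the formulas.

Each $\psi$ is locally Lipschitz and constant on the two quadrants. Hence it is bounded and Lipschitz on the band $\{|\zeta|\le1\}$, uniformly in $(t,p)$. Using (a) outside the band, we get
\[
|\psi(z)-\psi(\ol\pi z)|\le C\bigl(|\zeta|+1\wedge\mathrm{dist}(z^1,\ol\cV)\bigr).
\]
Being continuous and constant near $\pm\infty$, $g$ attains its supremum on every nonempty closed set. So $\ol a-g$ is bounded away from $0$ on $\{\mathrm{dist}(\cdot,\ol\cV)\ge\varepsilon/C\}$, and (b) follows. The case of $\ul\pi$ is symmetric.
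\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tr}]
Since $\ell$ is affine in $p$ and $p_sM_s=pM^0_s$, we have $J=pJ_0+(1-p)J_1$, where
\[
J_\theta(t,Z):=\EE^P\int_0^{T-t}\ell(t+s,Z_s,1-\theta)\,ds,\qquad P:=Q^{A^\theta(Z^\theta)}.
\]
It suffices to bound $J_\theta$ and to compare $J_\theta(t,Z)$ with $J_\theta(t',Z')$. Fix $\theta$, and let $P'$ be the measure associated with $Z'$.

\smallskip\noindent\emph{Step 1: A quantitative form of absorption.}
Consider \eqref{eq:m} for $D_s=\ol W(t+s)-\Delta_s$, $\eta=-\zeta$ and $k=\ol a-g(Z^1)$. Here $D$ and $k$ are bounded. For a stopping time $\rho\le T-t$, It\^o's isometry and \eqref{eq:rep} give
\[
\EE^{Q^b}\Bigl[\int_\rho^{T-t}K_s^2\zeta_s^2\,ds\Bigm|\cF_\rho\Bigr]
=\mathrm{Var}^{Q^b}\Bigl(\int_\rho^{T-t}K_sk_s\,ds\Bigm|\cF_\rho\Bigr)\le CD_\rho,
\]
because a variable with values in $[0,C]$ has variance at most $C$ times its mean. As $k^2\le Ck$, the bound also holds with $k$ in place of $\zeta$. If $D_\rho\le\delta$ on $\Lambda\in\cF_\rho$, passing from $Q^b$ to $P$ by Cauchy--Schwarz yields
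\begin{equation}\label{eq:q}
\EE^P\Bigl[\mathbf 1_\Lambda\Bigl(\int_\rho^{T-t}(\zeta_s^2+k_s^2)\,ds\Bigr)^{1/2}\Bigr]\le C\sqrt\delta.
\end{equation}
The lower edge is symmetric. Taking $\rho=0$ shows that, for every admissible control,
\begin{equation}\label{eq:short}
\EE^P\int_{s_1}^{s_2}(1+|\zeta_s|)\,ds\le C\sqrt{s_2-s_1},\qquad0\le s_1\le s_2\le T-t.
\end{equation}
In particular $|J_\theta|\le C$ by Lemma~\ref{lem:coef}(a).

\smallskip\noindent\emph{Step 2: The switch changes the coefficients little.}
Let $\delta:=|t-t'|+|y-y'|$, $r:=T-(t\vee t')$ and $\rho:=\tau\wedge r$. Until $\rho$ the two controls agree and the gaps differ by $e^{\kappa s}(y'-y)$. So on $\{\rho<r\}$, the original gap at time $\rho$ is within $C\delta$ of its own edge on the side where the switch occurs. Lemma~\ref{lem:coef}(b) and \eqref{eq:q}, applied to each edge, give
\begin{equation}\label{eq:close}
\EE^P\int_0^r|\psi(Z_s)-\psi(Z'_s)|\,ds\le\omega_0(\delta):=\inf_{\varepsilon>0}C\bigl(\varepsilon+C_\varepsilon\sqrt\delta\bigr)
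\end{equation}
for $\psi(z)=A^\theta(z^\theta)$ and for $\psi=\ell_s:=\ell(t+s,\cdot,1-\theta)$. Note that $\omega_0(0+)=0$.

\smallskip\noindent\emph{Step 3: The payoffs.}
Truncate both integrals at $r$, and replace $t'$ by $t$ in the integrand of $J_\theta(t',Z')$. By \eqref{eq:short} and Lemma~\ref{lem:coef}(a), the error is at most $C\sqrt\delta$. Since $P=P'$ on $\cF_\rho$, the remaining difference is
\[
\EE^P\int_0^r\bigl(\ell_s(Z_s)-\ell_s(Z'_s)\bigr)ds+\bigl(\EE^P-\EE^{P'}\bigr)\int_\rho^r\ell_s(Z'_s)\,ds.
\]
The first term is controlled by \eqref{eq:close}. In the second the integral is bounded, because the two components of $Z'$ agree on $(\rho,r)$. The relative entropy of $P$ with respect to $P'$ on $\cF_r$ is
\[
\tfrac12\EE^P\int_0^r\bigl|A^\theta(Z^\theta_s)-A^\theta((Z')^\theta_s)\bigr|^2ds\le C\omega_0(\delta).
\]
By Pinsker's inequality the second term is at most $C\sqrt{\omega_0(\delta)}$ in absolute value. This proves the estimate on $J$. Taking the supremum over $Z$ and exchanging $\bx$ and $\bx'$ gives the estimate on $w$.
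\end{proof}

\subsection{Proof of Theorem~\ref{thm:dir}}

\begin{proof}
\emph{Step 1: Dynamic programming.}
Let $Z\in\cV(t,y)$ and let $\EE$ denote expectation under $P^{p,Z}$. Put
\[
\bX_s:=(t+s,\Delta_s,p_s),\qquad G_s:=w(\bX_s)+\int_0^s\ell(t+r,Z_r,p_r)\,dr.
\]
Fix $h\le T-t$. Under $\bar P$ the increments of $X$ after $h$ are independent of $\cF_h$. By Fubini's theorem, freezing the path up to $h$ turns $Z_{h+\cdot}$ into a control $Z^{[h]}$ that lies a.s.\ in $\cV(t+h,\Delta_h)$; this is the usual conditioning argument, see \cite{CTT}. Moreover,
\[
\frac{M_{T-t}}{M_h}=p_h\frac{M^0_{T-t}}{M^0_h}+(1-p_h)\frac{M^1_{T-t}}{M^1_h},
\]
so under $P^{p,Z}$ the conditional law of those increments is $P^{p_h,Z^{[h]}}$.

Split the section of $\cS\times[0,1]$ at time $t+h$ into finitely many Borel cells of diameter at most $\varepsilon$, and choose an $\varepsilon$-optimal control at one point of each. Follow $Z$ until $h$. Then take the control of the cell containing $\bX_h$ and transfer it to $(t+h,\Delta_h)$. The result is admissible, since it uses finitely many square-integrable controls and switches at a hitting time. By Proposition~\ref{prop:tr}, its payoff is at least $\EE G_h-\varepsilon-2\omega(\varepsilon)$. Hence $\EE G_h\le w(\bx)=G_0$.

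Applying this inequality to the frozen controls shows that the continuous process $G$ is a supermartingale. As $w=0$ at time $T$, every stopping time $\rho\le T-t$ satisfies
\begin{equation}\label{eq:dpp}
J(t,p,Z)\le\EE G_\rho\le w(\bx).
\end{equation}

\smallskip\noindent\emph{Step 2: Viscosity properties.}
Let $\bx\in\cD$, and let $\rho$ be the first time at which $|\bX_s-\bx|=e$, for a small $e>0$.

Suppose that $\varphi$ touches $w$ from below at $\bx$. Use a constant control $z$, switched at the edge as in Appendix~\ref{a:main}. The right inequality in \eqref{eq:dpp} and It\^o's formula give $\EE\int_0^{\rho\wedge h}\cL^z\varphi(\bX_s)ds\le0$. Dividing by $h\downarrow0$, we get $\cL^z\varphi(\bx)\le0$ for every $z$. Thus $\cH^*\ge\cH\ge0$.

Suppose that $\varphi$ touches $w$ from above at $\bx$ and that $\cH_*>0$ there. Add $|\cdot-\bx|^4$ to $\varphi$. For small $e$, we have $\cL^z\varphi\le0$ for all $z$ within distance $e$ of $\bx$, and $w(\bX_\rho)\le\varphi(\bX_\rho)-e^4$. The left inequality in \eqref{eq:dpp}, It\^o's formula and \eqref{eq:mart} give $J(t,p,Z)\le w(\bx)-e^4$ for all $Z\in\cV(t,y)$. This contradicts the definition of $w$.

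By Theorem~\ref{thm:domain}, $\cV(t,\ol W(t))$ consists of the square-integrable pairs $(U,U)$ with $U$ valued in $\ol\cV$, and these keep the gap on the edge. The two arguments above, with test functions of $(t,p)$, therefore show that $\ol w$ solves its equation in \eqref{eq:bd}. The same holds for $\ul w$.

\smallskip\noindent\emph{Step 3: Comparison.}
Let $v_1$ be a bounded upper semicontinuous subsolution and $v_2$ a bounded lower semicontinuous supersolution. Assume that both are defined on $\cS\times(0,1)$ and that $v_1\le v_2$ outside $\cD$. By Lemma~\ref{lem:coef}(a), the normalized operator
\[
\cG:=\sup_z\frac{\cL^z}{1+\zeta^2}
\]
is finite and continuous. We have $\cH\ge-\cG$ where $\cG<0$, and $\cH\le-\cG$ where $\cG>0$. So, in the viscosity sense, $\cG\ge0$ for $v_1$ and $\cG\le0$ for $v_2$.

Let $\phi:=C_0(T+1-t)-y^2-\log(p(1-p))$. For large $C_0$, we have $\phi\ge v_2$ and
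\[
\cL^z\phi\le-C_0+C(1+|\zeta|)-\zeta^2\le-\tfrac12(1+\zeta^2).
\]
Since $\cL^z$ is affine, the function $v^\varepsilon:=(1-\varepsilon)v_2+\varepsilon\phi\ge v_2$ satisfies $\cG\le-\varepsilon/2$ for $\varepsilon\in(0,1)$.

Suppose that $\sup(v_1-v^\varepsilon)>0$. As $v^\varepsilon\to\infty$ when $p\to0$ or $1$, the function
\[
v_1(\bx)-v^\varepsilon(\bx')-\tfrac n2|\bx-\bx'|^2
\]
has a maximizer $(\bx_n,\bx'_n)$ in a fixed compact set for large $n$. Then $n|\bx_n-\bx'_n|^2\to0$ and the limit points maximize $v_1-v^\varepsilon$ \cite[Lemma 3.1]{CIL}. So $\bx_n,\bx'_n\in\cD$ for large $n$.

Put $q:=n(\bx_n-\bx'_n)$. The Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} applies on the locally compact set $\cD$. It gives symmetric matrices $N,N'$ such that $(q,N)$ is in the closed superjet of $v_1$ at $\bx_n$, $(q,N')$ is in the closed subjet of $v^\varepsilon$ at $\bx'_n$, and
\[
a^\top Na-(a')^\top N'a'\le3n|a-a'|^2\qquad\text{for all }a,a'\in\RR^3.
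\]
For each $z$, take for $a$ and $a'$ the values of $(0,\Sigma)$ at $\bx_n$ and $\bx'_n$. Lemma~\ref{lem:coef}(a) gives
\[
\frac\varepsilon2\le\cG(\bx_n,q,N)-\cG(\bx'_n,q,N')\le C\bigl(n|\bx_n-\bx'_n|^2+|\bx_n-\bx'_n|\bigr)\longrightarrow0,
\]
a contradiction. Hence $v_1\le v^\varepsilon$, and $\varepsilon\downarrow0$ gives $v_1\le v_2$.

With the variable $y$ deleted and $z$ restricted to pairs $(u,u)$ with $u\in\ul\cV$, or with $u\in\ol\cV$, the same argument proves comparison for \eqref{eq:bd}. Together with Step 2 and Proposition~\ref{prop:tr}, this proves (a) and (b).
\end{proof}

\end{document}
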